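\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\sep}{sep}

\title[Quasi-flats from chains of walls]{Quasi-flats for conjugation invariant
generating sets from chains of walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose a group acts non-elementarily on a hyperbolic space with a WPD element.
Chu, Domat, Gao, Prasanna and Wright proved that its Cayley graph for any
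conjugation invariant generating set of elliptic elements contains a
quasi-isometrically embedded $\Z^m$ for every $m$. Their proof rests on the
Bestvina--Fujiwara construction of quasi-morphisms. We give a short proof that
uses only the definition of WPD and three basic facts about hyperbolic spaces.
The same argument, with an elementary substitute for Whitehead's cut vertex
lemma, gives their theorem for a free group and its separable elements.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short, self-contained proof that the Cayley graphs studied by
Chu--Domat--Gao--Prasanna--Wright \cite{CDGPW} contain quasi-flats of every
dimension. We span the flats by random words in two elements, and we bound
distances in them from below by counting nested walls.

\subsection{Lipschitz maps from $\Z^m$}
Throughout, $S$ is a conjugation invariant generating set of a group $G$. Write
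$d_S$ for the metric on $\Cay(G,S)$, in which $g$ is adjacent to $sg$ for
$s\in S$. Both left and right multiplication preserve $d_S$. So for any
$p_1,\dots,p_m\in G$, changing $i_j$ by one moves the point
\begin{equation}\label{E:f}
f(i_1,\dots,i_m)=p_1^{i_1}\cdots p_m^{i_m}
\end{equation}
a distance $d_S(1,p_j)$, and $f\colon\Z^m\to\Cay(G,S)$ is Lipschitz. The task is
to choose the $p_j$ so that $f$ also satisfies a linear lower bound.

\subsection{From walls to quasi-flats}
Let $G$ act by isometries on a metric space $(X,d)$. By a \emph{wall} we mean an
ordered pair $U=(U^-,U^+)$ of subsets of $X$, its \emph{sides}, such that
\begin{equation}\label{E:wall}
d(x,x')+d(y,y')<d(x,y)+d(x',y')
\qquad\text{for all } x,x'\in U^-,\ y,y'\in U^+.
\end{equation}
The sides are then disjoint, but they need not cover $X$. The model is a pair of
half-trees joined by a segment. Translating a wall or shrinking its sides gives
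another wall. We say that $U$ \emph{separates $x$ from $y$} if $x\in U^-$ and
$y\in U^+$. The order of $x$ and $y$ matters.

\begin{theorem}\label{T:criterion}
Suppose that $a,b\in G$, $H\subset X$ and $o\in H\setminus aH$ satisfy the
following.
\begin{enumerate}
\item[(W1)] The sets $aH$ and $bH$ are disjoint and contained in $H$.
\item[(W2)] The pair $W=(X\setminus H,\,aH)$ is a wall.
\item[(W3)] There is a constant $K$ such that, for all $x,y\in X$,
\[
N(x,y):=\#\{u\in G: uW\text{ separates $x$ from $y$}\}\le K\,(d(x,y)+1).
\]
\end{enumerate}
If $\sup_{k\in\Z}N(o,s^ko)<\infty$ for each $s\in S$, then for every $m$ some map
of the form \eqref{E:f} is a quasi-isometric embedding $\Z^m\to\Cay(G,S)$.
\end{theorem}

The proof has two ideas. First, for any invariant family of walls with finite
counts, the signed length of a longest nested chain between $o$ and $go$ is a
quasi-morphism of defect at most $9$. This comes from applying \eqref{E:wall}
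twice. Second, (W1) turns positive words in $a$ and $b$ into exponentially many
walls, while (W3) allows only linearly many of them to appear between two points.
So a random word will not appear where it is not wanted.

\subsection{Walls coming from hyperbolic actions}
Our main application is \cite[Theorem 1.2]{CDGPW}. The terminology is recalled in
Section~\ref{S:hyp}.

\begin{theorem}[Chu--Domat--Gao--Prasanna--Wright]\label{T:wpd}
Suppose $G$ acts non-elementarily on a geodesic Gromov hyperbolic space, and some
element of $G$ is WPD. Then for every conjugation invariant generating set $S$
consisting of elliptic elements, and every $m$, there is a quasi-isometric
embedding $\Z^m\to\Cay(G,S)$.
\end{theorem}

\begin{remark}
The proof in \cite{CDGPW} quotes, with small adaptations, two substantial
constructions. One is Fujiwara's counting quasi-morphisms \cite{Fuj}, which are
defined by an infimum over paths and controlled by the stability of
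quasi-geodesics. The other is Bestvina and Fujiwara's infinite sequence of
loxodromics whose quasi-axes match neither each other nor their own reverses
\cite{BF}. Other routes to such quasi-morphisms pass through projection complexes
\cite{BBF} or hyperbolically embedded subgroups \cite{HO}.

We use none of these. Lemma~\ref{L:defect} replaces the first construction, and
the union bound in Lemma~\ref{L:random} replaces the second. We never compare
quasi-axes or study their stabilizers, and WPD is used once, to check (W3). The
existence of the Bestvina--Fujiwara supply of quasi-morphisms is instead a
consequence of the proof (Remark~\ref{R:BF}).
\end{remark}

\subsection{Free groups}
Let $F_n$ be free of rank $n\ge2$, and let $\sep_n$ be its set of
\emph{separable} elements, those lying in a proper free factor. The same
criterion gives \cite[Theorem 1.6]{CDGPW}.

\begin{theorem}[Chu--Domat--Gao--Prasanna--Wright]\label{T:free}
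There is a quasi-isometric embedding $\Z^m\to\Cay(F_n,\sep_n)$ for every $m$.
\end{theorem}

\begin{remark}
Here the original proof, which follows Brandenbursky--Marcinkowski \cite{BM}, is
already short once Whitehead's cut vertex lemma \cite{Whi,Sta} is granted. The
saving in this case is that we do not need that lemma. A weak form of it
suffices, and we prove this directly (Lemma~\ref{L:turn}).
\end{remark}

\subsection{Previous work counting walls and words}
The strategy of certifying the map \eqref{E:f} with quasi-morphisms is due to
Brandenbursky--Gal--K\k{e}dra--Marcinkowski \cite{BGKM}, and the Lipschitz
property was used earlier by Calegari--Zhuang \cite{CZ}. Counting quasi-morphisms
go back to Rhemtulla \cite{Rhe} and Brooks \cite{Bro}.

Our nesting relation and chain counts are those of Bowditch's annulus systems
\cite{Bow}, which Sun applied to acylindrically hyperbolic groups \cite{Sun}.
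Their systems are closed under reversing orientation, whereas we exploit the
failure of this symmetry. Chains of thick walls also appear in \cite{PSZ}. The
closest relatives of Lemma~\ref{L:defect} are the non-overlapping counts with
uniform defect on quasi-trees \cite{BBF} and on CAT(0) cube complexes
\cite{FFT,Foh}. Those arguments cut a triangle at its center, and \eqref{E:wall}
lets us do without a center. Random words were used to build counting
quasi-morphisms by Calegari--Walker \cite{CW} and Calegari--Maher \cite{CM}.

\subsection{Final remarks}
The results of \cite[Corollary 1.3]{CDGPW} on mapping class groups, surface
groups and $\Out(F_n)$ come from applying Theorem~\ref{T:wpd} to known actions,
and that deduction is unchanged. Our flats also survive in the quotient by
conjugation (Remark~\ref{R:quotient}), which gives \cite[Theorem 1.11]{CDGPW}. We
do not revisit the retraction of the free splitting graph constructed there.

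\section{Quasi-morphisms from walls}

\subsection{Chains}
For walls $U$ and $V$, write $U<V$ if $U^+\cup V^-=X$. This forces
$U^-\subset V^-$ and $V^+\subset U^+$, so the relation is transitive. A
\emph{chain} is a sequence $U_1<\dots<U_k$.

Fix a $G$-invariant family $\cW$ of walls. For $P,Q\subset X$, let $c(P\mid Q)$ be
the supremum of the lengths of chains in $\cW$ whose members all satisfy
$P\subset U_i^-$ and $Q\subset U_i^+$. The empty chain is allowed, and we omit
braces from the notation.

\begin{lemma}\label{L:defect}
If $c(x\mid y)$ is finite for all $x,y\in X$, then
$q(g)=c(o\mid go)-c(go\mid o)$ satisfies
\begin{equation}\label{E:qm}
q(g^{-1})=-q(g)\quad\text{and}\quad |q(gh)-q(g)-q(h)|\le 9
\qquad\text{for all } g,h\in G.
\end{equation}
\end{lemma}

\begin{proof}
We claim that for all $x,y,z\in X$,
\begin{equation}\label{E:split}
-2\le c(x\mid y)-c(x\mid y,z)-c(x,z\mid y)\le 1.
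\end{equation}
For the upper bound, take a chain $U_1<\dots<U_k$ separating $x$ from $y$. The
walls with $z\in U_j^+$ form an initial segment $U_1,\dots,U_i$, possibly empty.
For $j\ge i+2$ we have $z\notin U_{i+1}^+$, and so $z\in U_j^-$. Hence
$i\le c(x\mid y,z)$ and $k-i-1\le c(x,z\mid y)$.

For the lower bound, take chains $U_1<\dots<U_k$ and $V_1<\dots<V_l$ realizing
$c(x\mid y,z)$ and $c(x,z\mid y)$. Each separates $x$ from $y$, so we may assume
$k,l\ge2$, and it is enough to show $U_{k-1}<V_2$. If this fails, some point $w$
lies in neither $U_{k-1}^+$ nor $V_2^-$. Then $w\in U_k^-$ and $w\in V_1^+$.
Applying \eqref{E:wall} to $U_k$ and to $V_1$ gives
\[
d(x,w)+d(z,y)<d(x,z)+d(w,y)<d(x,w)+d(z,y),
\]
which is absurd. This proves \eqref{E:split}.

Now put $\phi(x,y)=c(x\mid y)-c(y\mid x)$. Given $x,y,z$, put
$\beta_x=c(x\mid y,z)-c(y,z\mid x)$, and define $\beta_y,\beta_z$ likewise. By
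\eqref{E:split}, $\phi(x,y)$ is within $3$ of $\beta_x-\beta_y$, and similarly for
the other two pairs. Therefore $|\phi(x,y)+\phi(y,z)+\phi(z,x)|\le9$. Since $\phi$
is antisymmetric and $G$-invariant, \eqref{E:qm} follows on taking
$(x,y,z)=(o,go,gho)$.
\end{proof}

\subsection{Random words}
For the rest of this section assume (W1)--(W3). Words here are positive words in
$a$ and $b$, and we also regard them as elements of $G$. If a word $v$ begins with
$a$, then $vH\subset aH$, so
\[
W_v=(X\setminus H,\ vH)
\]
is a wall obtained by shrinking $W$. We say $v$ \emph{appears in} $g\in G$ if some
translate of $W_v$ separates $o$ from $go$, or separates $go$ from $o$.

Given $\ell$, a \emph{block} is one of the $2^\ell$ words of length $\ell+1$ that
begin with $a$.

\begin{lemma}\label{L:random}
For every $M$ there are $\ell$ and blocks $v_1,\dots,v_M$ such that $v_i$ does not
appear in $v_jv_{j+1}\cdots v_k$ whenever $j\le k$ and $i\notin[j,k]$.
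\end{lemma}

\begin{proof}
For distinct blocks $v$ the sets $vH$ are disjoint, by (W1) applied at the first
letter where the blocks differ. If $uW_v$ separates $x$ from $y$, then so does
$uW$, and $u$ determines $v$ because $u^{-1}y\in vH$. So by (W3), at most
$2K(d(o,go)+1)$ blocks appear in any given $g$.

Choose $v_1,\dots,v_M$ independently and uniformly at random, and let
$L=\max\{d(o,ao),d(o,bo)\}$. If $i\notin[j,k]$, the element $v_j\cdots v_k$ is
independent of $v_i$ and moves $o$ by at most $LM(\ell+1)$. The conclusion
therefore fails with probability at most
\[
M^3\cdot 2K\bigl(LM(\ell+1)+1\bigr)\cdot 2^{-\ell},
\]
which is less than $1$ for large $\ell$.
\end{proof}

\begin{proposition}\label{P:many}
For all $m,r\ge1$ there are $p_1,\dots,p_m\in G$ and functions
$q_1,\dots,q_m\colon G\to\Z$ satisfying \eqref{E:qm}, such that
\begin{enumerate}
\item $|q_k(g)|\le\max\{N(o,go),N(o,g^{-1}o)\}$ for all $g\in G$;
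\item $q_k(p_j)=0$ for $j\neq k$;
\item $q_k(p_k)\ge r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{L:random} with $M=m(2r+1)$. Cut the sequence into $m$
consecutive stretches of $2r+1$ blocks, and let $p_k$ be the product of the $k$th
stretch. Fix $k$ and rename the blocks of this stretch so that
$p_k=v_0v_1\cdots v_{2r}$. Let $\cW$ consist of all translates of the walls
\[
W_{v_iv_{i+1}},\qquad i=1,3,\dots,2r-1,
\]
and let $q_k$ be the resulting function in Lemma~\ref{L:defect}.

(1) If $uW_v\in\cW$ separates $x$ from $y$, then so does $uW$. Also
$uW_v<uW_{v'}$ never holds, since $o$ lies in neither $vH$ nor $X\setminus H$. So
the members of a chain use distinct elements $u$, and $c(x\mid y)\le N(x,y)$.
Thus Lemma~\ref{L:defect} applies, and (1) holds because $N(go,o)=N(o,g^{-1}o)$.

(2) If $v_iv_{i+1}$ appeared in $p_j$ then so would $v_i$, which
Lemma~\ref{L:random} forbids. So $c(o\mid p_jo)=c(p_jo\mid o)=0$.

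(3) Put $g_i=v_0\cdots v_{i-1}$. The $r$ walls
\[
g_iW_{v_iv_{i+1}}=(X\setminus g_iH,\ g_{i+2}H),\qquad i=1,3,\dots,2r-1,
\]
form a chain. Each separates $o$ from $p_ko$, because $o\notin aH\supset g_iH$ and
$p_ko\in p_kH\subset g_{i+2}H$. Hence $c(o\mid p_ko)\ge r$.

It remains to see that $c(p_ko\mid o)=0$. Suppose $uW_{v_iv_{i+1}}$ separates
$p_ko$ from $o$, and consider the point $z=v_0\cdots v_io$.
\begin{itemize}
\item If $z\in uv_iH$, then $uW_{v_i}$ separates $p_ko$ from $z$. Translating by
$(v_0\cdots v_i)^{-1}$ shows that $v_i$ appears in $v_{i+1}\cdots v_{2r}$.
\item If $z\notin uv_iH$, then $uv_iW_{v_{i+1}}$ separates $z$ from $o$. So
$v_{i+1}$ appears in $v_0\cdots v_i$.
\end{itemize}
Both cases contradict Lemma~\ref{L:random}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:criterion}}
Apply Proposition~\ref{P:many} with $r=9m+1$, and define $f$ by \eqref{E:f}. Let
$q$ be any of the $q_k$. By \eqref{E:qm}, for $g\in G$ and $e,e'\in\Z$,
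\begin{equation}\label{E:powers}
|q(g^e)-q(g^{e'})-(e-e')q(g)|\le 9|e-e'|.
\end{equation}
For $s\in S$ the sequence $q(s^e)$ is bounded, by Proposition~\ref{P:many}(1) and
the hypothesis on $S$. So \eqref{E:powers} forces $|q(s)|\le9$. Thus
$|q(sg)-q(g)|\le18$, and $q$ is $18$-Lipschitz for $d_S$.

Given $i,i'\in\Z^m$, choose $k$ with $|i_k-i'_k|=\|i-i'\|_\infty$. By
\eqref{E:qm}, $q_k(f(i))$ is within $9m$ of $\sum_jq_k(p_j^{i_j})$, and likewise
for $i'$. Using \eqref{E:powers} and Proposition~\ref{P:many}(2) and (3), we get
\begin{align*}
18\,d_S(f(i),f(i'))&\ge|q_k(f(i))-q_k(f(i'))|\\
&\ge r|i_k-i_k'|-9\sum_j|i_j-i_j'|-18m\ \ge\ \|i-i'\|_\infty-18m.
\end{align*}
Since $f$ is Lipschitz, it is a quasi-isometric embedding. \qed

\begin{remark}\label{R:quotient}
Conjugating $g$ changes $q_k(g)$ by at most $18$. So the last estimate holds, with
$18m+18$ in place of $18m$, when $f(i')$ is replaced by any conjugate. Paths in
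the quotient of $\Cay(G,S)$ by conjugation lift to $\Cay(G,S)$, so $f$ is also a
quasi-isometric embedding into that quotient.
\end{remark}

\begin{remark}
For any $s$, the argument gives $|q(s)|\le9+K\lim_{e\to\infty}d(o,s^eo)/e$. So
Theorem~\ref{T:wpd} remains true if the elements of $S$ merely have uniformly
bounded translation length, as is observed in \cite{CDGPW}.
\end{remark}

\begin{remark}\label{R:BF}
The homogenization $\bar q_k(g)=\lim_{e\to\infty}q_k(g^e)/e$ is within $9$ of
$q_k$ and vanishes on elements with bounded orbits. The matrix $(\bar q_k(p_j))$
is strictly diagonally dominant, so the $\bar q_k$ are linearly independent. With
Section~\ref{S:hyp}, this reproves the theorem of Bestvina--Fujiwara in the form
quoted as \cite[Theorem 4.1]{CDGPW}.
\end{remark}

\section{Free groups}

Fix a basis $e_1,\dots,e_n$ of $F_n$, and let $T$ be the Cayley tree, whose edges
join $g$ to $ge_i$. In this section words are in the letters $e_i^{\pm1}$.

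\subsection{A missing turn}
The following is a weak form of Whitehead's lemma.

\begin{lemma}\label{L:turn}
If $\sigma$ is cyclically reduced and separable, then some reduced word of length
two occurs in no positive power of $\sigma$.
\end{lemma}

\begin{proof}
Choose a basis $e_1',\dots,e_n'$ with $\sigma\in\langle e_2',\dots,e_n'\rangle$.
Color $g\in F_n$ red if its reduced spelling in this basis starts with $e_1'$, and
blue otherwise. Right multiplication by a letter of this basis changes the color
only when it passes between $1$ and $e_1'$. Hence $g$ and $g\sigma$ always have the
same color, and only finitely many edges of $T$ have endpoints of different
colors. In particular each end of $T$ has a well-defined color. Both colors occur
among the ends, since both color classes are infinite and $T$ is locally finite.

Root $T$ at $1$, and call a vertex \emph{mixed} if there are ends of both colors
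below it. The root is mixed. There are only finitely many mixed vertices, since
each has a two-colored edge below it. So some mixed vertex $v$ has no mixed child.
It has children $vl$ and $vl'$ with only red ends below $vl$ and only blue ends
below $vl'$.

If $l^{-1}l'$ occurred in a positive power of $\sigma$, then for some $g$ the line
through the vertices $g\sigma^j$, $j\in\Z$, would pass through $vl$, $v$ and $vl'$.
Its two ends would have different colors. This is impossible, because all the
$g\sigma^j$ have the same color.
\end{proof}

\subsection{Proof of Theorem~\ref{T:free}}
Let $X$ be the vertex set of $T$. Choose a reduced word $\tau$ that begins and ends
with $e_1$ and contains every reduced word of length two. Let $H$ be the set of
reduced words beginning with $e_1$, and put
\[
a=\tau e_2,\qquad b=\tau e_2^{-1},\qquad o=e_1,\qquad \omega=ae_1.
\]
Then (W1) holds and $o\in H\setminus aH$. We have $x\notin H$ and $y\in aH$ exactly
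when the geodesic from $x$ to $y$ traverses the segment from $1$ to $\omega$. So
the right side of \eqref{E:wall} exceeds the left by at least $2|\omega|$, which
gives (W2). Moreover $N(x,y)$ is the number of occurrences of $\omega$ in the
reduced word $x^{-1}y$, which gives (W3).

Let $s$ be separable. Write $o^{-1}so$ as a reduced word $t\sigma t^{-1}$ with
$\sigma$ cyclically reduced, so that $\sigma$ is separable too. For $k\ge1$,
Lemma~\ref{L:turn} shows that every occurrence of $\omega$ in $t\sigma^kt^{-1}$
begins in $t$ or ends in $t^{-1}$. Hence $N(o,s^ko)\le2|t|$. The same argument
applies to $s^{-1}$, and Theorem~\ref{T:criterion} finishes the proof. \qed

\section{Hyperbolic actions}\label{S:hyp}

\subsection{Background}
Let $G$ act by isometries on a geodesic Gromov hyperbolic space $X$, which need
not be proper. The action extends to an action by homeomorphisms on the Hausdorff
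space $\overline X=X\cup\partial X$. For $x,y,z\in X$ write
$\langle x,y\rangle_z=\frac12(d(x,z)+d(y,z)-d(x,y))$. We use three standard facts,
for which see \cite[Chapters 3, 4 and 6]{DSU}.
\begin{enumerate}
\item[(F1)] There is a constant $\delta$ such that every geodesic from $x$ to $y$
comes within $\langle x,y\rangle_z+\delta$ of $z$.
\item[(F2)] Fix $z$. As $x,y\in X$ approach points $\xi,\eta\in\partial X$, the
product $\langle x,y\rangle_z$ tends to infinity if $\xi=\eta$, and stays bounded
if $\xi\ne\eta$.
\item[(F3)] A loxodromic element $g$ fixes two distinct points
$g^-,g^+\in\partial X$. For any neighborhoods $A$ of $g^-$ and $B$ of $g^+$ in
$\overline X$, we have $g^k(\overline X\setminus A)\subset B$ for all large $k$.
\end{enumerate}

An element is \emph{elliptic} if its orbits are bounded. The action is
\emph{non-elementary} if there are two loxodromics with no common fixed point in
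$\partial X$. A loxodromic $g$ is \emph{WPD} if for all $z\in X$ and $\epsilon>0$
there is $n>0$ such that only finitely many elements of $G$ move both $z$ and
$g^nz$ by at most $\epsilon$.

\subsection{Proof of Theorem~\ref{T:wpd}}
Fix a WPD element $g$ and a point $z\in X$. We verify the hypotheses of
Theorem~\ref{T:criterion}.

\smallskip
\textbf{Step 1: A wall.}
By (F2) there are a constant $\kappa$ and disjoint open neighborhoods $A_0$ of
$g^-$ and $B_0$ of $g^+$ such that $\langle x,y\rangle_z\le\kappa$ for
$x\in A_0\cap X$ and $y\in B_0\cap X$. By (F2) again we may shrink them so that any
two points of $A_0\cap X$, and any two points of $B_0\cap X$, have product greater
than $\kappa$. The right side of \eqref{E:wall} minus the left side equals
\[
2\bigl(\langle x,x'\rangle_z+\langle y,y'\rangle_z
-\langle x,y\rangle_z-\langle x',y'\rangle_z\bigr),
\]
so $(A_0\cap X,B_0\cap X)$ is a wall.

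Put $\rho=\kappa+\delta+1$. By WPD there is $n$ such that the set $E$ of elements
moving both $z$ and $z'=g^nz$ by at most $2\rho$ is finite. The sets
\[
A=A_0\cap g^nA_0,\qquad B=B_0\cap g^nB_0
\]
are open neighborhoods of $g^-$ and $g^+$, and $V=(A\cap X,B\cap X)$ is a wall.

\smallskip
\textbf{Step 2: Counting its translates.}
Given $x,y\in X$, fix a geodesic between them and mark its points at integer
distance from $x$. Suppose $uV$ separates $x$ from $y$. Then
$\langle x,y\rangle_{uz}$ and $\langle x,y\rangle_{uz'}$ are both at most $\kappa$.
By (F1), $uz$ and $uz'$ lie within $\rho$ of marked points $\mu$ and $\mu'$
respectively. These satisfy $d(\mu,\mu')\le D:=2\rho+d(z,z')$, so there are at most
$(2D+1)(d(x,y)+1)$ possible pairs $(\mu,\mu')$. If $u_1$ and $u_2$ give the same
pair, then $u_1^{-1}u_2\in E$. Hence
\begin{equation}\label{E:count}
\#\{u\in G:uV\text{ separates $x$ from $y$}\}\le|E|\,(2D+1)\,(d(x,y)+1).
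\end{equation}

\smallskip
\textbf{Step 3: Ping-pong.}
Since the action is non-elementary, there is a loxodromic $h$ with
$g^+\notin\{h^-,h^+\}$. Inverting $h$ if necessary, we may assume $h^+\ne g^-$. By
(F3), $h^ig^+\notin\{g^-,g^+\}$ for some large $i$. By (F3) again, for large $j$ the
element $t=g^jh^i$ sends $g^+$ into $B\setminus\{g^+\}$.

Choose disjoint open sets $B_1,B_2\subset B$ with $g^+\in B_1$ and $tg^+\in B_2$. By
(F3), some power $a$ of $g$ satisfies
\[
a(\overline X\setminus A)\subset B_1\cap t^{-1}B_2.
\]
Put $b=ta$ and $H=B\cap X$. The set $H$ is nonempty and misses $A$. So
$aH\subset B_1$ and $bH\subset B_2$, which gives (W1), and any $o\in bH$ lies in
$H\setminus aH$. Also $a(X\setminus A)\subset H$, so $X\setminus H\subset aA$. Thus
$W=(X\setminus H,aH)$ is obtained by shrinking the wall $aV$. This gives (W2), and
(W3) follows from \eqref{E:count}.

Finally, if $s$ is elliptic then $d(o,s^ko)$ is bounded over $k\in\Z$, and by (W3)
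so is $N(o,s^ko)$. Theorem~\ref{T:criterion} now applies. \qed

\begin{thebibliography}{CDGPW25}

\bibitem[BBF16]{BBF} M. Bestvina, K. Bromberg and K. Fujiwara,
\emph{Stable commutator length on mapping class groups},
Ann. Inst. Fourier \textbf{66} (2016).

\bibitem[BF02]{BF} M. Bestvina and K. Fujiwara,
\emph{Bounded cohomology of subgroups of mapping class groups},
Geom. Topol. \textbf{6} (2002).

\bibitem[Bow98]{Bow} B. H. Bowditch,
\emph{A topological characterisation of hyperbolic groups},
J. Amer. Math. Soc. \textbf{11} (1998).

\bibitem[BGKM16]{BGKM} M. Brandenbursky, \'S. R. Gal, J. K\k{e}dra and
M. Marcinkowski,
\emph{The cancellation norm and the geometry of bi-invariant word metrics},
Glasg. Math. J. \textbf{58} (2016).

\bibitem[BM19]{BM} M. Brandenbursky and M. Marcinkowski,
\emph{Aut-invariant norms and Aut-invariant quasimorphisms on free and surface
groups}, Comment. Math. Helv. \textbf{94} (2019).

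\bibitem[Bro81]{Bro} R. Brooks, \emph{Some remarks on bounded cohomology},
in Riemann surfaces and related topics, Ann. of Math. Stud. \textbf{97}, 1981.

\bibitem[CM15]{CM} D. Calegari and J. Maher,
\emph{Statistics and compression of scl},
Ergodic Theory Dynam. Systems \textbf{35} (2015).

\bibitem[CW13]{CW} D. Calegari and A. Walker,
\emph{Random rigidity in the free group}, Geom. Topol. \textbf{17} (2013).

\bibitem[CZ11]{CZ} D. Calegari and D. Zhuang, \emph{Stable $W$-length},
Contemp. Math. \textbf{560} (2011).

\bibitem[CDGPW25]{CDGPW} S. Chu, G. Domat, C. Gao, A. Prasanna and A. Wright,
\emph{The infinite dimensional geometry of conjugation invariant generating sets},
arXiv:2506.18618.

\bibitem[DSU17]{DSU} T. Das, D. Simmons and M. Urba\'nski,
\emph{Geometry and dynamics in Gromov hyperbolic metric spaces},
Math. Surveys Monogr. \textbf{218}, Amer. Math. Soc., 2017.

\bibitem[FFT19]{FFT} T. Fern\'os, M. Forester and J. Tao,
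\emph{Effective quasimorphisms on right-angled Artin groups},
Ann. Inst. Fourier \textbf{69} (2019).

\bibitem[F\"oh19]{Foh} P. F\"ohn,
\emph{A simplification of ``Effective quasimorphisms on right-angled Artin
groups''}, arXiv:1907.13317.

\bibitem[Fuj98]{Fuj} K. Fujiwara,
\emph{The second bounded cohomology of a group acting on a Gromov-hyperbolic
space}, Proc. London Math. Soc. \textbf{76} (1998).

\bibitem[HO13]{HO} M. Hull and D. Osin,
\emph{Induced quasicocycles on groups with hyperbolically embedded subgroups},
Algebr. Geom. Topol. \textbf{13} (2013).

\bibitem[PSZ24]{PSZ} H. Petyt, D. Spriano and A. Zalloum,
\emph{Hyperbolic models for CAT(0) spaces}, Adv. Math. \textbf{450} (2024).

\bibitem[Rhe68]{Rhe} A. H. Rhemtulla,
\emph{A problem of bounded expressibility in free products},
Proc. Cambridge Philos. Soc. \textbf{64} (1968).

\bibitem[Sta99]{Sta} J. R. Stallings, \emph{Whitehead graphs on handlebodies},
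in Geometric group theory down under, de Gruyter, 1999.

\bibitem[Sun19]{Sun} B. Sun,
\emph{A dynamical characterization of acylindrically hyperbolic groups},
Algebr. Geom. Topol. \textbf{19} (2019).

\bibitem[Whi36]{Whi} J. H. C. Whitehead,
\emph{On certain sets of elements in a free group},
Proc. London Math. Soc. \textbf{41} (1936).

\end{thebibliography}

\end{document}
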